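\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for fractional integrals of radial functions]{A short proof
of the weighted inequality for fractional integrals of radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Stein--Weiss inequality for radial
functions, in the full range of power weights found by Rubin and by De N\'apoli,
Drelichman and Dur\'an. It consists in integrating two pointwise inequalities,
and uses no interpolation, maximal functions, rearrangements or level sets.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge1$ and $0<\gamma<n$, the fractional integral of a function $v$ on $\R^n$ is
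$$
T_\gamma v(x)=\int_{\R^n}\frac{v(y)}{|x-y|^\gamma}\,dy .
$$
This note concerns the estimate
\begin{equation}\label{main}
\||x|^{-\beta}T_\gamma v\|_{L^q(\R^n)}\le C\,\||x|^\alpha v\|_{L^p(\R^n)},
\end{equation}
with $C$ independent of $v$, for exponents satisfying
\begin{equation}\label{hyp}
1<p\le q<\infty,\qquad \alpha<\frac n{p'},\qquad \beta<\frac nq,\qquad
\frac1q=\frac1p+\frac{\gamma+\alpha+\beta}{n}-1 .
\end{equation}
The classical result is that of E. M. Stein and G. Weiss, which extends the work
of G. H. Hardy and J. E. Littlewood \cite{HL} on the line.

\begin{theorem}[{\cite[Theorem B*]{SW}}]\label{thm-sw}
Assume \eqref{hyp} and $\alpha+\beta\ge0$. Then \eqref{main} is valid whenever
$|x|^\alpha v\in L^p(\R^n)$.
\end{theorem}

Under radial symmetry the sum $\alpha+\beta$ may be negative. Our purpose is to
give a simpler proof of the theorem that makes this precise.

\begin{theorem}[{\cite[Theorem 3]{R}, \cite[Theorem 1.2]{DDD}}]\label{thm-main}
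Assume \eqref{hyp} and $\alpha+\beta\ge(n-1)(\frac1q-\frac1p)$. Then \eqref{main}
is valid whenever $v$ is radial and $|x|^\alpha v\in L^p(\R^n)$.
\end{theorem}

\begin{remark}\label{rem-exp}
Throughout the paper we write
$$
\delta=\frac1p-\frac1q,\qquad b=\frac nq-\beta .
$$
The equality in \eqref{hyp} says that $\alpha+\beta=n-n\delta-\gamma$, or
equivalently that $\alpha+\frac np=n+b-\gamma$. Hence the upper bounds on $\alpha$
and $\beta$ in \eqref{hyp} mean that $0<b<\gamma$, and the condition on
$\alpha+\beta$ in Theorem \ref{thm-main} means that $\gamma\le n-\delta$.
\end{remark}

\begin{remark}\label{rem-hl}
For $n=1$ and $\alpha=\beta=0$, Theorem \ref{thm-main} applied to
$|f(x)|+|f(-x)|$ gives the Hardy--Littlewood inequality on the line. Every proof
must therefore either establish that inequality or quote a result which contains
its difficulty.
\end{remark}

Theorem \ref{thm-main} was first proved by B. Rubin \cite{R}. Special cases were
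obtained by G. Gasper, K. Stempak and W. Trebels \cite{GST}, by M. C. Vilela
\cite{V}, and by K. Hidano and Y. Kurokawa \cite{HK}, and the full statement was
rediscovered by P. L. De N\'apoli, I. Drelichman and R. G. Dur\'an \cite{DDD}. The
proof in \cite{DDD} writes the operator as a convolution on the multiplicative
group $\R^+$. It estimates the kernel separately for $\gamma<n-1$, $\gamma=n-1$
and $\gamma>n-1$, and according to the parity of $n$, and it quotes the weak Young
inequality. P. D'Ancona and R. Luc\`a \cite{DL} extended the theorem to mixed
radial-angular norms, again using these three regimes and the weak Young
inequality. A. Nowak and K. Stempak \cite{NS} derived it from two-sided estimates,
in the same three regimes, for potential kernels associated with the Hankel
transform. Another proof, together with the sharpness of the conditions, is due to
J. Duoandikoetxea \cite{D}. (For \cite{R} and \cite{D} we rely on the accounts in
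\cite{DD,NS}.)

The present proof is simpler in two respects. The main one is that the difficulty
described in Remark \ref{rem-hl} is reduced to an inequality between two numbers
(Lemma \ref{lem-num}). Integrating it gives the Hardy--Littlewood inequality, just
as integrating $ab\le a^p/p+b^{p'}/p'$ gives H\"older's. The other is that the
three regimes disappear. In the variable $\log|x|$, a single pointwise bound
(Lemma \ref{lem-ker}) absorbs both weights, and for $p<q$ it dominates the whole
operator by an \emph{unweighted} fractional integral on the line. The endpoint
value of $\alpha+\beta$ needs no separate treatment. Apart from calculus, we use
only Tonelli's theorem, the duality of $L^q$ and $L^{q'}$, and Minkowski's
inequality.

The passage to a convolution is taken from \cite{DDD}; the same device appears in
the work of W. Beckner \cite{B}. Reductions to a fractional integral in lower
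dimension were used in \cite{HK}, where the target is the weighted inequality on
the line and $\gamma>n-1$, and in \cite{NNN} for a different weighted problem. As
for the Hardy--Littlewood inequality, the usual proofs go through interpolation,
the maximal function \cite{H}, or the layer cake formula \cite[Section 4.3]{LL}.
The last of these, by E. H. Lieb and M. Loss, is the closest to ours. It compares
the measures of the level sets of two functions with that of a ball, whereas we
compare the values of the functions directly with the reciprocal of the distance.
We do not know an earlier source for this pointwise argument.

Section 2 fixes notation and contains the numerical inequality, from which the
inequality on the line is deduced in Section 3. The proof of Theorem
\ref{thm-main} is completed in Section 4. Section 5, which is not needed for that
proof, shows that the same two lemmas also give Theorem \ref{thm-sw}.

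\section{Preliminaries}

The letters $c$ and $C$ stand for positive constants depending only on $n$ and the
exponents. We write $d\theta$ for the surface measure on $S^{n-1}$ (counting
measure if $n=1$), and $\phi\in[0,\pi]$ for the angle between
$\omega,\theta\in S^{n-1}$. For fixed $\omega$ and measurable $h\ge0$, spherical
coordinates give
\begin{equation}\label{sphere}
\int_{S^{n-1}}h(\phi)\,d\theta=|S^{n-2}|\int_0^\pi h(\phi)\sin^{n-2}\phi\,d\phi
\qquad(n\ge2),
\end{equation}
while for $n=1$ the left side equals $h(0)+h(\pi)$.

Let $1<p<q<\infty$. Then $\frac1p+\frac1{q'}=1+\delta>1$ and
$\kappa:=\max\{\frac1p,\frac1{q'}\}<1$. Define
$$
\Phi(r)=r^{1+\delta}\quad(0\le r\le1),\qquad \Phi(r)=r^{\kappa}\quad(r>1).
$$
A change of scale shows that, for every $a\ge0$,
\begin{equation}\label{J}
\int_0^\infty\frac{\Phi(ar)}{r^2}\,dr=Ja,\qquad\text{where}\quad
J=\int_0^\infty\frac{\Phi(r)}{r^2}\,dr=\frac1\delta+\frac1{1-\kappa}<\infty .
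\end{equation}

\begin{lemma}\label{lem-num}
For all $A,B\ge0$,
$$
A^{1/p}B^{1/q'}\le AB+\Phi(A)+\Phi(B).
$$
\end{lemma}

\begin{proof}
Let $M=\max\{A,B\}$. If both numbers exceed $1$, the left side is at most $AB$. If
exactly one does, it is at most $M^\kappa=\Phi(M)$. If neither does, it is at most
$M^{1+\delta}=\Phi(M)$.
\end{proof}

\section{The unweighted inequality on the line}

\begin{theorem}[Hardy and Littlewood]\label{thm-hl}
If $1<p<q<\infty$ and $0\le f\in L^p(\R)$, then
$$
\big\||\cdot|^{\delta-1}*f\big\|_{L^q(\R)}\le(1+4J)\,\|f\|_{L^p(\R)} .
$$
\end{theorem}

\begin{proof}
We may assume that $\|f\|_{L^p}=1$. Let $g\ge0$ with $\|g\|_{L^{q'}}=1$. For
$s\ne t$ put $r=|s-t|$, apply Lemma \ref{lem-num} to $A=rf(t)^p$ and
$B=rg(s)^{q'}$, and divide by $r^2$:
$$
\frac{f(t)g(s)}{r^{1-\delta}}\le f(t)^pg(s)^{q'}
+\frac{\Phi\big(rf(t)^p\big)}{r^2}+\frac{\Phi\big(rg(s)^{q'}\big)}{r^2}.
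$$
By \eqref{J}, the integral of the second term on the right with respect to $s$ is
$2Jf(t)^p$, and that of the third with respect to $t$ is $2Jg(s)^{q'}$. Hence
$$
\iint_{\R^2}\frac{f(t)g(s)}{|s-t|^{1-\delta}}\,ds\,dt\le1+2J+2J ,
$$
and we conclude by taking the supremum over $g$.
\end{proof}

\section{Proof of the weighted inequality for radial functions}

Write $x=e^s\omega$ and $y=e^t\theta$, with $s,t\in\R$ and
$\omega,\theta\in S^{n-1}$. By the law of cosines,
\begin{equation}\label{k}
\frac{|x|^b|y|^{\gamma-b}}{|x-y|^\gamma}=k(s-t,\phi),\qquad
k(u,\phi):=\frac{e^{bu}}{\big((e^u-1)^2+4e^u\sin^2\frac\phi2\big)^{\gamma/2}} .
\end{equation}

\begin{lemma}\label{lem-ker}
Let $0<b<\gamma\le N$. Then $k(u,\phi)\le C(|u|+\phi)^{-N}$ for all $u\ne0$ and
$\phi\in[0,\pi]$.
\end{lemma}

\begin{proof}
If $|u|\le1$, the inequalities $|e^u-1|\ge|u|/e$ and $\sin\frac\phi2\ge\phi/\pi$
give $k(u,\phi)\le C(|u|+\phi)^{-\gamma}$. We may replace $\gamma$ by $N$ because
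$|u|+\phi\le1+\pi$. If $|u|\ge1$, then $k(u,\phi)\le e^{bu}|e^u-1|^{-\gamma}$.
Since $0<b<\gamma$, this decays exponentially as $u\to\pm\infty$, so it is at most
$C(|u|+\pi)^{-N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $|T_\gamma v|\le T_\gamma|v|$, we may assume that $v(y)=v_0(|y|)\ge0$. Put
$$
f(t)=e^{(\alpha+n/p)t}v_0(e^t),\qquad K(u)=\int_{S^{n-1}}k(u,\phi)\,d\theta .
$$
From \eqref{k}, $dy=e^{nt}\,dt\,d\theta$ and $n+b-\gamma=\alpha+\frac np$ we obtain
\begin{equation}\label{conv}
e^{bs}\,T_\gamma v(e^s\omega)
=\int_\R\int_{S^{n-1}}k(s-t,\phi)\,e^{(\alpha+n/p)t}v(e^t\theta)\,d\theta\,dt
=(K*f)(s).
\end{equation}
In the same coordinates, as $bq=n-\beta q$,
$$
\||x|^{-\beta}T_\gamma v\|_{L^q(\R^n)}^q=|S^{n-1}|\,\|K*f\|_{L^q(\R)}^q,\qquad
\||x|^\alpha v\|_{L^p(\R^n)}^p=|S^{n-1}|\,\|f\|_{L^p(\R)}^p .
$$
Thus we have to show that $\|K*f\|_{L^q}\le C\|f\|_{L^p}$.

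We claim that
\begin{equation}\label{K}
K(u)\le C|u|^{-\lambda}\quad(u\neq0)\qquad
\text{whenever $\lambda>0$ and $\gamma\le n-1+\lambda$.}
\end{equation}
Apply Lemma \ref{lem-ker} with $N=n-1+\lambda$. For $n=1$ this gives \eqref{K} at
once. For $n\ge2$, by \eqref{sphere} and $\sin\phi\le|u|+\phi$,
$$
K(u)\le C\int_0^\pi\frac{\sin^{n-2}\phi\;d\phi}{(|u|+\phi)^{n-1+\lambda}}
\le C\int_0^\infty\frac{d\phi}{(|u|+\phi)^{1+\lambda}}=\frac C\lambda\,|u|^{-\lambda}.
$$

If $p<q$, the hypothesis $\gamma\le n-\delta$ (see Remark \ref{rem-exp}) allows us
to take $\lambda=1-\delta$ in \eqref{K}, and Theorem \ref{thm-hl} gives the
required bound.

If $p=q$, we use \eqref{K} with $\lambda=2$ and with some $\lambda<1$, which is
possible since $\gamma<n$. It follows that $K\in L^1(\R)$, and
$\|K*f\|_{L^p}\le\|K\|_{L^1}\|f\|_{L^p}$ by Minkowski's inequality.
\end{proof}

\begin{remark}
The extension to $p=1$ noted in \cite[Remark 1.1]{DDD} also follows. There the
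condition on $\alpha+\beta$ is strict, that is, $\gamma<n-1+\frac1q$. So \eqref{K}
holds with $\lambda=2$ and with some $\lambda<\frac1q$. Hence $K\in L^q(\R)$, and
$\|K*f\|_{L^q}\le\|K\|_{L^q}\|f\|_{L^1}$.
\end{remark}

\begin{remark}
The condition on $\alpha+\beta$ is known to be necessary \cite{D,NS}, and this too
can be read off \eqref{conv}. Let $f=\chi_{[0,\varepsilon]}$ with
$0<\varepsilon<1$. Integrating over $\phi\le\varepsilon$ gives
$K(u)\ge c\,\varepsilon^{n-1-\gamma}$ for $|u|\le\varepsilon$, so that
$K*f\ge c\,\varepsilon^{n-\gamma}$ on $[0,\varepsilon]$. Then \eqref{main} implies
$\varepsilon^{n-\gamma+1/q}\le C\varepsilon^{1/p}$, and letting $\varepsilon\to0$
we get $\gamma\le n-\delta$.
\end{remark}

\section{An application to non-radial functions}

Without symmetry, the argument of Section 3 can be run directly on the cylinder
$X=\R\times S^{n-1}$ with its product measure.

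\begin{proof}[Proof of Theorem \ref{thm-sw}]
Write $\xi=(s,\omega)$ and $\eta=(t,\theta)$, and for $v\ge0$ put
$f(\eta)=e^{(\alpha+n/p)t}v(e^t\theta)$. The first equality in \eqref{conv} does
not use symmetry. By duality, it is therefore enough to bound the integral of
$k(s-t,\phi)f(\eta)g(\xi)$ over $X\times X$ when $f,g\ge0$ and
$\|f\|_{L^p(X)}=\|g\|_{L^{q'}(X)}=1$.

The role of $|s-t|$ is now played by the symmetric function
$\rho(\xi,\eta)=(|s-t|+\phi)^n$. For measurable $h\ge0$,
\begin{equation}\label{vol}
\int_X h(\rho(\xi,\eta))\,d\eta\le C\int_0^\infty h(r)\,dr .
\end{equation}
This is clear for $n=1$. For $n\ge2$, by \eqref{sphere}, the left side is at most
$$
C\int_0^\infty\!\!\int_0^\infty h\big((u+\phi)^n\big)\phi^{n-2}\,d\phi\,du
=\frac C{n-1}\int_0^\infty h(w^n)w^{n-1}\,dw ,
$$
and we substitute $r=w^n$.

Suppose that $p<q$. The hypothesis $\alpha+\beta\ge0$ means that
$\gamma\le n(1-\delta)$, so $k\le C\rho^{\delta-1}$ by Lemma \ref{lem-ker}. Lemma
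\ref{lem-num} with $A=\rho f(\eta)^p$ and $B=\rho g(\xi)^{q'}$ then yields
$$
kfg\le C\Big(f^pg^{q'}+\rho^{-2}\Phi(\rho f^p)+\rho^{-2}\Phi(\rho g^{q'})\Big).
$$
By \eqref{vol} and \eqref{J}, the integral of the right side is at most a constant.

If $p=q$, Lemma \ref{lem-ker} with $N=\gamma$ and with $N=2n$, together with
$fg\le f^p+g^{p'}$, gives
$$
kfg\le C\min\{\rho^{-\gamma/n},\rho^{-2}\}\,(f^p+g^{p'}).
$$
Since $\gamma<n$, we conclude again by \eqref{vol}.
\end{proof}

\end{document}
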